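\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\bar{\mathbf{S}}}
\newcommand{\bZ}{\bar{\mathbf{Z}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
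\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Exceptional primes for (mod $\ell$) Galois images]{The exceptional primes in the $\ell$-independence of (mod $\ell$) Galois images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper variety over a number field $K$. Hui proved that, for all but finitely many primes $\ell$, the Nori group of the semisimplified mod $\ell$ Galois image on $H^i(X)$ has the formal character of the derived $\ell$-adic monodromy group, and that it accounts for the non-cyclic composition factors of the image over a fixed extension $L$ of $K$. We bound the exceptional primes uniformly in $X$ and $K$. Here $L$ is the field over which the monodromy becomes connected, $\Delta_L$ is its discriminant, and $D$ is the product of the bad primes, with $3$ included.
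\begin{enumerate}
\item[A(i)] The product of the exceptional primes is at most $(\Delta_L\log D)^c$.
\item[A(ii)] It is at most $(\log D)^c$ if no simple factor of the monodromy has an outer automorphism.
\item[A(iii)] It is always at most a power of the conductor.
\item[C] In a projective family over an open subset of affine space with connected geometric monodromy, almost all fibres have the same exceptional primes.
\end{enumerate}
The exponent $c$ depends only on $[K:\Q]$, $i$, the Betti number and the degree needed to reach semistability. All parts except A(iii) use the recently obtained zero-free half-plane for Dedekind zeta functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth proper variety $X$ over a number field $K$ of degree $d$, and an integer $i$ for which the Betti number $N=b_i(X_{\bar K})$ is not zero. For a prime $\ell$, let
$$\Phi_\ell:\Gal_K\to\GL_N(\Q_\ell),\qquad \phi_\ell:\Gal_K\to\GL_N(\F_\ell)$$
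be the semisimplification of $H^i_{\text{\'et}}(X_{\bar K},\Q_\ell)^\vee$ and its semisimplified reduction. None of our results changes if the dual is omitted. Let $\bG_\ell$ be the Zariski closure of the image of $\Phi_\ell$, and $\bG_\ell^{\der}$ the derived group of $\bG_\ell^\circ$. The smallest extension $L/K$ with $\Phi_\ell(\Gal_L)\subset\bG_\ell^\circ$ does not depend on $\ell$, by a theorem of Serre \cite{SeL}, \cite[6.14]{LP}.

Put $\bar\Gamma_\ell=\phi_\ell(\Gal_K)$ and $\bar\gamma_\ell=\phi_\ell(\Gal_L)$. For $\ell>N$, let $\bS_\ell$ be the \emph{Nori group} of $\bar\Gamma_\ell$. This is the algebraic group generated by the one-parameter groups $t\mapsto u^t=\exp(t\log u)$, where $u$ runs over the unipotent elements of $\bar\Gamma_\ell$.

The \emph{formal character} of a reductive subgroup of $\GL_m$ is the lattice of characters of $\Gm^m$ that are trivial on a diagonalized maximal torus, up to permutation of the coordinates. The formal character of $\bG_\ell^{\der}$ is independent of $\ell$ \cite[Theorem 3.19]{Hu13}.

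\begin{definition}\label{exc}
A prime $\ell>\max(N,3)$ is \emph{unexceptional} if
\begin{enumerate}
\item[(a)] $\bS_\ell$ is semisimple and has the formal character of $\bG_\ell^{\der}$;
\item[(b)] $\bar\gamma_\ell$ and $\bS_\ell(\F_\ell)$ have the same non-cyclic composition factors.
\end{enumerate}
All other primes are \emph{exceptional}.
\end{definition}

The main theorem of Hui \cite[Theorem A]{Hu15} says that there are only finitely many exceptional primes. There $L$ is an unspecified finite extension; the component groups were compared later by Dai and Hui \cite{DH}. The proof argues with infinite sets of primes and gives no bound. We bound the exceptional primes in terms of the following invariants. We write $\Delta_F$ for the absolute value of the discriminant of a number field $F$.

\begin{definition}\label{inv}
Let $\mathfrak f$ be the least common multiple of the primes of bad reduction of $X$ and of the prime-to-$\ell$ Artin conductors of all the $\Phi_\ell$. Put
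$$Q=3\,\Delta_K^N\,\mathrm N\mathfrak f,\qquad D=\prod_{p\mid Q}p.$$
Let $e$ be the least integer such that every non-Archimedean completion $K_v$ has an extension of degree at most $e$ over which all the $\Phi_\ell$ are semistable. For $v\nmid\ell$ this means that inertia acts unipotently, and for $v\mid\ell$ it is meant in Fontaine's sense.
\end{definition}

Both $\mathfrak f$ and $e$ exist by de Jong's alterations and $p$-adic Hodge theory \cite[\S6.3]{Be}. If $X$ has semistable reduction everywhere, then $e=1$. If $i=1$, then $e$ is bounded in terms of $N$. If $X$ is projective, then $e$ is bounded in terms of its dimension and degree (Lemma \ref{ebound}).

\begin{thmA}[Main theorem]
Let $\mathscr E$ be the set of exceptional primes. Let $\mathscr E'$ be the set of those $\ell\in\mathscr E$ for which $\bG_\ell^{\der}$ has, over $\bar\Q_\ell$, no simple factor of type $A_n$ $(n\ge2)$, $D_n$ $(n\geq4)$ or $E_6$. There are constants $c_1=c_1(N,i,d,e)$ and $c_2=c_2(N,i,d)$ such that:
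\begin{enumerate}
\item[(i)] $\prod_{\ell\in\mathscr E}\ell\le(\Delta_L\log D)^{c_1}$, where $\Delta_L$ may be replaced by $\Delta_K$ if $e=1$;
\item[(ii)] $\prod_{\ell\in\mathscr E'}\ell\le(\log D)^{c_1}$;
\item[(iii)] $\prod_{\ell\in\mathscr E}\ell\le Q^{c_2}$.
\end{enumerate}
\end{thmA}

In the corollary, $\rk_\ell$ is the total $\ell$-rank of \cite[\S3.3]{Hu15}. The group $\bG_\ell^{\mathrm{sc}}$ is the simply connected cover of the quotient of $\bG_\ell^\circ$ by its radical, and $\Gamma_\ell^{\mathrm{sc}}\subset\bG_\ell^{\mathrm{sc}}(\Q_\ell)$ is the preimage of the image of $\Gal_L$.

\begin{corB}
After enlarging $c_1$ and $c_2$, Theorem A remains true if we add to $\mathscr E$ the primes at which one of the following statements fails:
\begin{enumerate}
\item[(i)] $\rk_\ell\bar\Gamma_\ell=\rk\bG_\ell^{\der}$;
\item[(ii)] if $\bG_\ell$ is of type A, then $\Gamma_\ell^{\mathrm{sc}}$ is a hyperspecial maximal compact subgroup.
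\end{enumerate}
Moreover, let $X$ be an elliptic curve without complex multiplication over $\bar K$. The product of the primes $\ell$ for which the image of $\Gal_K$ on $X[\ell]$ does not contain $\SL_2(\F_\ell)$ is at most $(\log D)^{c(d)}$.
\end{corB}

In the spirit of Serre's question in \cite{Se72}, one would like a bound that does not involve the bad primes at all. We obtain such a bound for almost all members of a family.

\begin{thmC}
Let $f:\mathcal X\to Y$ be a smooth projective morphism onto a dense open subset $Y$ of $\mathbb A^m_K$. Suppose that the monodromy group of $R^if_*\Q$ on $Y(\C)$ has connected Zariski closure. Let $Y_T$ be the set of points of $Y(K)\cap\cO_K^m$ whose coordinates have all their conjugates of absolute value at most $T$. There are a finite set $\mathscr E_0$ of primes and a constant $c$ such that the set of exceptional primes of $\mathcal X_t$ equals $\mathscr E_0$ for all $t\in Y_T$ outside a subset of proportion $O(T^{-d/2}(\log T)^c)$.
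\end{thmC}

This applies, for example, to the smooth hypersurfaces of a given degree and a given odd dimension.

\begin{remark}
Theorem A(i), (ii) and their consequences, including Theorem C, use the theorem that no Dedekind zeta function vanishes for $\operatorname{Re}s>7/8$. We quote it from a preprint of Liu \cite{Liu}, which builds on \cite{OAI} and on work of Cureton and Thorner. Any uniform zero-free half-plane would suffice. Theorem A(iii), which already contains Hui's theorem, does not use this input.
\end{remark}

\begin{remark}
Three things are not proved here. First, we do not compare the root data of $\bS_\ell$ and $\bG_\ell^{\der}$. That is essentially Larsen's conjecture \cite{La}, for which see \cite{HL16,HL20}. Second, we do not obtain a bound independent of $D$ for every $X$. Third, we cannot remove $\Delta_L$ from A(i) for the types excluded in A(ii). The subgroup $\mathrm O_2\times\mathrm{SO}_{2n-2}$ of $\mathrm O_{2n}$ shows the difficulty: its extra character is defined only on a subgroup of index two and has trivial transfer. We also make no attempt to compute the exponents.
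\end{remark}

The closest earlier bounds that we know concern abelian varieties. For elliptic curves over $\Q$, bounds logarithmic in the conductor are due, under GRH, to Serre \cite{Se81} and to Mayle and Wang \cite{MW}. Larson and Vaintrob \cite{LV2} treat elliptic curves over a fixed $K$ under GRH, and also bound the product of the exceptional primes. These papers have far better exponents than ours, but the constants in \cite{LV2} depend on $K$ and not only on its degree. Lombardo \cite{Lo} and Zywina \cite{Zy1} give bounds involving the Faltings height, by means of isogeny estimates, which are not available for general $X$. Theorem C follows the pattern of the results of Duke \cite{Du} and Zywina \cite{Zy2} for families of abelian varieties, with Theorem A in place of the isogeny estimates.

The proof has two steps. In \S2 we show that, away from a small integer, certain mod $\ell$ images lie in the product of their Nori group and a torus. We use Serre's Frobenius tori and his rigidity argument for tame inertia \cite{SeL}. The method of Faltings \cite{Fa} lets us detect a generic Frobenius element in an extension of bounded degree.

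In \S3 we show that $\bS_\ell$ has the expected rank. As in \cite{Hu13,Hu15} we adjoin algebraic Hecke characters to the system, and as in \cite{LV1} we study determinants of constituents. Two further devices keep class numbers and regulators out of the exponents. One is to use two small primes whose quotient has a small generator. The other is to work with the simple factors of the adjoint representation of $\operatorname{Ind}_K^\Q\Phi_\ell$, each over its own field of definition. The determinants can then be transferred to a small field, often to $\Q$, without losing information. For isogeny characters of elliptic curves, a related use of rational primes appears in Banwait and Derickx \cite{BD}. The main symbols are listed below.

\medskip
\begin{tabular}{ll}
$\rho_\ell$, $\bH_\ell$ & the induction of $\Phi_\ell$ to $\Gal_\Q$ and its monodromy group\\
$E$ & the field over which $\bH_\ell$ becomes connected\\
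$W$ & the semisimplified reduction of $\rho_\ell$, over $\bar\F_\ell$\\
$\fh_j$ & the simple factors of the Lie algebra of $\bH_\ell^{\der}$\\
$M$, $M_j$ & a Galois subfield of $E$, and the field of definition of $\fh_j$ over $M$\\
$\bar\Gamma_U$, $\bS_U$ & the Galois image on a module $U$ and its Nori group\\
$y$ & $\Delta_M\log D$ or $Q$
\end{tabular}

\section{Connectedness of the mod $\ell$ images}

We treat Theorem A(i), (ii) (the \emph{logarithmic case}) and Theorem A(iii) (the \emph{polynomial case}) together. A quantity is \emph{bounded} if it is bounded in terms of $N$, $i$, $d$ and, in the logarithmic case only, $e$. The letter $c$ denotes a bounded positive constant that may change at each occurrence, and $\ell\gg1$ means $\ell>c$. We fix embeddings $\bar\Q\subset\bar\Q_\ell$ and write $\equiv$ for congruence modulo the maximal ideal of $\bar\Z_\ell$. Recall that a number field of bounded degree that is unramified outside an integer $R\ge2$ has discriminant at most $R^c$.

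Let $\rho_\ell=\operatorname{Ind}_K^\Q\Phi_\ell$, of dimension $n=Nd$. This is the system attached to $X$ regarded as a $\Q$-scheme. For $p\nmid D\ell$ it is unramified at $p$, the characteristic polynomial $P_p$ of Frobenius has integer coefficients independent of $\ell$, and the roots of $P_p$ have absolute value $p^{i/2}$ \cite[3.3.9]{De}.

Let $\bH_\ell$ be the Zariski closure of the image over $\bar\Q_\ell$, and $E$ the fixed field of $\rho_\ell^{-1}(\bH_\ell^\circ)$. The field $E$ is Galois over $\Q$, contains $L$, and is independent of $\ell$. The eigenvalues of an element of $1+3M_n(\Z_3)$ generate a torsion-free group, so $E$ lies in the field cut out by a stable lattice modulo $3$. Hence $E$ has bounded degree and is unramified outside $D$.

Write $\fh=\bigoplus_j\fh_j$ for the decomposition into simple ideals of the Lie algebra of $\bH_\ell^{\der}$, the derived group of $\bH_\ell^\circ$. The group $\Gal_\Q$ permutes the $\fh_j$.

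\begin{definition}
Let $M\subset E$ be Galois over $\Q$, and let $M_j\subset E$ be the fixed field of the stabilizer of $\fh_j$ in $\Gal_M$. We call $M$ \emph{inner at $\ell$} if $\Gal_{M_j}$ acts on $\fh_j$ by inner automorphisms for every $j$.
\end{definition}

Fix a Galois subfield $M$ of $E$, and put
$$(y,q)=\begin{cases}(\Delta_M\log D,\,1)&\text{in the logarithmic case,}\\ (Q,\,Q)&\text{in the polynomial case.}\end{cases}$$
In both cases $\Delta_M\le y^c$. Since $y\geq\log3>1$, bounded factors can be absorbed into $y^c$. Let $\mathscr L$ be the set of primes $\ell\gg1$ that do not divide $q$ and at which $M$ is inner.

For a representation $U$ of $\Gal_F$ over $\bar\F_\ell$, let $\bar\Gamma_U$ be its image and $\bS_U$ the Nori group of $\bar\Gamma_U$. A \emph{block torus} is the group $\bZ$ of automorphisms that act by scalars on the summands of some decomposition of $U$ into $\bS_U$-stable subspaces.

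\begin{definition}
The module $U$ is \emph{connected} if $\bar\Gamma_U\subset\bS_U\bZ$ for some block torus $\bZ$. A prime $\ell\in\mathscr L$ is \emph{connected} if the $\Gal_L$-module $\bar V=\phi_\ell\otimes\bar\F_\ell$ is connected and, for every $j$, so is the semisimplified reduction $\bar\fh_j$ of the $\Gal_{M_j}$-module $\fh_j$.
\end{definition}

The goal of this section is the following theorem. Its ingredients occupy \S\S2.1--2.4, and the proof is in \S2.5.

\begin{theorem}\label{conn}
The product of the primes in $\mathscr L$ that are not connected is at most $y^c$.
\end{theorem}

\subsection{Nori's theory and neat elements}

Write $\Gamma^+$ for the subgroup of a finite group $\Gamma$ generated by its elements of order $\ell$. A formal character is \emph{bounded} if it is generated by characters with bounded exponents.

\begin{theorem}[{\cite{No}, \cite{SeL}, \cite{EHK}; see \cite[\S\S2.1, 2.5]{Hu15}}]\label{nori}
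Let $m$ be bounded, $\ell\gg1$, and let $\Gamma\subset\GL_m(\F_\ell)$ act semisimply. The Nori group $\bS$ of $\Gamma$ is connected and semisimple, acts semisimply, and has bounded formal character. Moreover $\Gamma^+=\bS(\F_\ell)^+$, and $\bS(\F_\ell)/\Gamma^+$ is abelian of order at most $2^{m-1}$.
\end{theorem}

The group $\Gamma^+$ is the image of the $\F_\ell$-points of the simply connected cover of $\bS$, so it is perfect.

Let $W$ be the semisimplified reduction of $\rho_\ell$, with scalars extended to $\bar\F_\ell$.

\begin{lemma}\label{sub}
Let $F\subset E$ and $\ell\gg1$. Then $W\oplus\End W$ is a semisimple $\Gal_F$-module. Every submodule $U$ is stable under $\bS_W$, and $\bS_U$ is the image of $\bS_W$ in $\GL(U)$. In particular $\bS_U$ is semisimple, acts semisimply, and has bounded formal character.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the image of $\Gal_\Q$ on $W$. The normal subgroup $\Gamma^+$ has index prime to $\ell$ and lies in the image of $\Gal_F$. The module $W\oplus\End W$ is semisimple under $\Gamma$ for $\ell>2n$ \cite{Se94}. It is therefore semisimple under $\Gamma^+$ by Clifford's theorem, and under $\Gal_F$ by averaging.

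For unipotent $u\in\Gamma$, the matrix entries of $u^t$ on this module are polynomials in $t$ of degree less than $\ell$. They are determined by their values on $\F_\ell$. So every $\Gamma^+$-stable subspace $U$ is $\bS_W$-stable, and $u^t|_U=(u|_U)^t$. Finally, every unipotent element of $\bar\Gamma_U$ lifts to an element of $\ell$-power order in $\Gamma$.
\end{proof}

By the Brauer--Nesbitt theorem, the lemma applies to $\bar V$ and to each $\bar\fh_j$.

\begin{definition}
An invertible matrix is \emph{$B$-neat} if the following holds: whenever a monomial in its eigenvalues, with exponents in $[-B,B]$, is a root of unity of order at most $B$, that monomial equals $1$.
\end{definition}

\begin{lemma}\label{neat}
For $U$ as in Lemma \ref{sub}, there are a bounded $B$ and a block torus $\bZ$ such that $\bar\Gamma_U\cap\bS_U\bZ$ has index at most $B$ in $\bar\Gamma_U$ and contains every $B$-neat element of $\bar\Gamma_U$.
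\end{lemma}

\begin{proof}
Let $\mathbf C$ be the centralizer of $\bS_U$ in $\GL(U)$. The outer automorphism group of $\bS_U$ has bounded order, so $\Gamma_1=\bar\Gamma_U\cap\bS_U\mathbf C$ has bounded index. The group $\mathbf C\cap\bS_U\Gamma_1$ is an extension of $\Gamma_1/(\Gamma_1\cap\bS_U)$ by the centre of $\bS_U$, so it is finite of order prime to $\ell$. By Jordan's theorem it has an abelian subgroup of bounded index. The eigenspaces of this subgroup define a block torus $\bZ$ containing it. Then $\bar\Gamma_U\cap\bS_U\bZ$ has bounded index, and $\bS_U\bZ$ has bounded formal character. Let $B$ exceed both bounds.

Let $g\in\bar\Gamma_U$ be $B$-neat. Its unipotent part lies in $\bS_U$, so we may assume $g$ semisimple. For some $1\le k\le B$, the power $g^k$ lies in a maximal torus $\bar\bT$ of $\bS_U\bZ$. By neatness $g$ and $g^k$ have the same eigenspaces, so $g$ is diagonal in any basis that diagonalizes $\bar\bT$. The torus $\bar\bT$ is cut out by characters with exponents in $[-B,B]$. They are trivial on $g^k$, hence on $g$. So $g\in\bar\bT$.
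\end{proof}

\subsection{Tame inertia and reciprocity}

Let $\theta_f$ denote a fundamental character of level $f$ of tame inertia \cite[\S1.7]{Se72}.

\begin{theorem}[{Caruso \cite{Ca}; see \cite[Theorem 1.5]{Oz}}]\label{caruso}
Let $k/\Q_\ell$ be a finite extension with ramification index $e_k$. Consider a semistable representation of $\Gal_k$ with Hodge--Tate weights in $[0,i]$. Every character of tame inertia in its semisimplified reduction has the form $\theta_f^{\,a_0+a_1\ell+\dots+a_{f-1}\ell^{f-1}}$ with $0\le a_s\le e_ki$.
\end{theorem}

For $\ell\in\mathscr L$ this applies to $\rho_\ell$ over a field $k$ of bounded degree. In the polynomial case $\rho_\ell$ is crystalline at $\ell$, and we may take $k=\Q_\ell$. Replacing $f$ by a multiple only repeats the digits $a_s$. So any monomial with bounded exponents in the inertial characters of $W$ has the same form, with bounded digits $a_s\in\Z$. Such an expression is unique for $\ell\gg1$, because
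\begin{equation}\label{digits}
|a_s|\le\ell-2\ \text{ and }\ \ell^f-1\ \Big|\ \sum_{s<f}a_s\ell^s\quad\Longrightarrow\quad\text{all }a_s=0.
\end{equation}

\begin{lemma}\label{unram}
In the polynomial case, let $\ell\in\mathscr L$ and let $U$ and $\bZ$ be as in Lemma \ref{neat}. Every inertia group above $\ell$ acts on $U$ through $\bS_U\bZ$.
\end{lemma}

\begin{proof}
Take $f$ sufficiently divisible. The inertia group is generated by the elements $g$ for which $\theta_f(g)$ has order $\ell^f-1$. By \eqref{digits}, these act by $B$-neat matrices.
\end{proof}

For $a=\sum a_\sigma\sigma\in\Z[\Gal(M/\Q)]$ and $\xi\in M^*$, put $\xi^a=\prod\sigma(\xi)^{a_\sigma}$. We use the same notation for ideals.

\begin{lemma}\label{recip}
There is a bounded $B_0$ with the following property. Let $\ell\in\mathscr L$ and $M\subset F\subset E$. Let $\chi$ be the determinant of a $\Gal_F$-submodule of $\End W$, viewed as a character of the ideals of $F$ prime to $D\ell$. There are an integer $1\le b\le B_0$ and an element $a\in\Z[\Gal(M/\Q)]$ with all $|a_\sigma|\le B_0$ such that
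$$\chi(\xi\cO_F)^b\equiv\xi^a$$
for every $\xi\in M^*$ that is prime to $D\ell$ and multiplicatively congruent to $1$ modulo $q$.
\end{lemma}

\begin{proof}
Let $\chi_w$ be the local components of the id\`ele class character attached to $\chi$. Since $\prod_w\chi_w(\xi)=1$, it suffices to examine the places $w$ dividing $D\ell\infty$. The infinite places contribute nothing if $b$ is even.

Let $w\mid p$, where $p\mid D$ and $p\ne\ell$. In the logarithmic case $\chi$ is trivial on a subgroup of bounded index in the inertia group, so a bounded power of $\chi_w$ is unramified. In the polynomial case, $h=\operatorname{ord}_pQ$ is at least the conductor exponent of $\rho_\ell$. Hence the ramification group $I_p^h$, in the upper numbering, acts trivially. This group contains $I_w^{h\,e(w/p)}$, so $\chi_w(\xi)=1$.

Let $w\mid\ell$. Choose an extension $k/F_w$ of bounded degree over which $\rho_\ell$ is semistable, and let $\ell^{f_0}$ be the order of its residue field. On the inertia group of $k$, the character $\chi$ has bounded digits and satisfies $\chi^{\ell^{f_0}}=\chi$. By \eqref{digits} its digits have period $f_0$, so it is a power of $\theta_{f_0}$ with bounded digits. By \cite[Proposition 3]{Se72},
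$$\chi_w(\xi)^{[k:F_w]}=\chi_w(\mathrm N_{k/F_w}\xi)=\prod_\tau\tau(\bar\xi)^{-a_\tau},$$
where $\tau$ runs over the embeddings of the residue field of $k$ in $\bar\F_\ell$ and the $a_\tau$ are bounded. Each map $\xi\mapsto\tau(\bar\xi)$ is the reduction of some $\sigma\in\Gal(M/\Q)$. It remains to take $b$ sufficiently divisible.
\end{proof}

\subsection{Generic Frobenius elements}

A \emph{Frobenius element at $p$} will mean an element $g\in\Gal_\Q$ together with a place of $\bar\Q$ above a prime $p\nmid D$ at which $g$ lifts the arithmetic Frobenius. These elements are dense in $\Gal_\Q$, even after finitely many $p$ are discarded.

\begin{definition}
A \emph{Weil system} on an open subgroup $\cH\subset\Gal_\Q$ is a family of continuous representations $\varrho_\ell:\cH\to\GL_m(\bar\Q_\ell)$, with $m$ bounded, such that:
\begin{enumerate}
\item[(a)] $\varrho_3$ is defined over an extension of $\Q_3$ of bounded degree;
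\item[(b)] for each Frobenius element $g\in\cH$ at $p$, one tuple $t(g)$ of algebraic numbers of bounded degree lists the eigenvalues of $\varrho_\ell(g)$ for all $\ell\neq p$;
\item[(c)] each entry of $t(g)$ is a unit away from $p$, has bounded valuations above $p$, and has the same absolute value in all complex embeddings.
\end{enumerate}
The \emph{rank} of $g$ is the rank of the group generated by the entries of $t(g)$. A Frobenius element in an open coset $\mathcal C\subset\cH$ is \emph{generic in $\mathcal C$} if its rank is maximal among the Frobenius elements of $\mathcal C$.
\end{definition}

For example, $\{\rho_\ell\}$ is a Weil system on $\Gal_\Q$. The next lemma is Serre's finiteness theorem for Frobenius tori \cite{SeL}.

\begin{lemma}\label{tori}
For each $s\geq0$ there is a closed subset $\Sigma_s\subset\Gm^m$ of dimension less than $s$, defined by symmetric polynomials over $\Q$ of bounded degree, such that $t(g)\in\Sigma_s$ exactly when $g$ has rank less than $s$.
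\end{lemma}

\begin{proof}
By (c) and Kronecker's theorem, a monomial in $t(g)$ is a root of unity exactly when its valuations above $p$ vanish. These monomials form the kernel of an integer matrix of bounded size with bounded entries. The roots of unity that occur have bounded order. So the closed subgroup of $\Gm^m$ generated by $t(g)$ belongs to a finite list that depends only on the bounds. Its dimension is the rank of $g$. Enlarge the list so that it is stable under permutations, and let $\Sigma_s$ be the union of its members of dimension less than $s$.
\end{proof}

\begin{proposition}\label{generic}
Let $\mathcal C=\gamma\cH_1$ be a coset in $\cH$ of an open subgroup $\cH_1$.
\begin{enumerate}
\item[(i)] Let $g$ be generic in $\mathcal C$, at a prime $p\neq\ell$. Let $u$ be the semisimple part of $\varrho_\ell(g)$, and $\bD$ the closed subgroup generated by $u$. Then $\bD$ contains every torus in the Zariski closure of $\varrho_\ell(\cH)$ that commutes with $u$.
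\item[(ii)] There are an open subgroup $\cH_2$ of bounded index in $\cH_1$, containing $\cH_1\cap\ker\varrho_3$, and a coset $\gamma'\cH_2\subset\mathcal C$ all of whose Frobenius elements are generic in $\mathcal C$. If $\Gal_\Q$ normalizes $\cH_1$ and preserves the isomorphism class of $\varrho_3|_{\cH_1}$, then it normalizes $\cH_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be the maximal rank in $\mathcal C$.

(i) By density, every element of the Zariski closure of $\varrho_\ell(\mathcal C)$ has its tuple of eigenvalues in $\Sigma_{s+1}$. This closure is a union of connected components of the monodromy group, and it contains $u$. If $\bT$ is a torus as in the statement, then $\bT\bD^\circ$ is a torus commuting with $u$. After diagonalizing, we have $u\bT\bD^\circ\subset\Sigma_{s+1}$. Thus $\dim\bT\bD^\circ\le s=\dim\bD$, and $\bT\subset\bD^\circ$.

(ii) This is the argument of Faltings \cite[Satz 5]{Fa}. Let $k$ be the field of definition of $\varrho_3$, and $\mathfrak m$ the maximal ideal of $\cO_k$. One of the equations of $\Sigma_s$ is a polynomial $P$ in the matrix entries, of bounded degree, such that $\varphi(h)=P(\varrho_3(\gamma h))$ is not identically zero on $\cH_1$.

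Consider the functions $\cH_1\to\cO_k$ that are given by polynomials over $k$ of degree at most $\deg P$ in the entries of $\varrho_3$. They form a free $\cO_k$-module $\Lambda$ of bounded rank, on which $\cH_1$ acts by right translation. Let $\cH_2$ be the kernel of the action on $\Lambda/\mathfrak m\Lambda$. It has the stated group-theoretic properties. Scale $\varphi$ so that its largest absolute value is $1$, attained at $h_0$. Then $\varphi\in\Lambda$, and $\varphi$ is congruent to $\varphi(h_0)$ on $h_0\cH_2$. So $P\circ\varrho_3$ has no zero on $\gamma h_0\cH_2$.
\end{proof}

We turn congruences into equalities with the following observation.

\begin{lemma}\label{lift}
Let $B$ be bounded and $x\geq2$. Consider boundedly many non-zero algebraic numbers of bounded degree and of multiplicative height at most $x^c$. There is a positive integer $R\le x^c$ such that, for $\ell\nmid R$, these numbers are units at $\ell$, and every monomial $\mu$ in them with exponents in $[-B,B]$ and $\mu\equiv1$ equals $1$.
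\end{lemma}

\begin{proof}
The given numbers and the non-zero differences $\mu-1$ have bounded degree and height at most $x^c$. Multiply together the leading and constant coefficients of their minimal polynomials over $\Z$, and take the absolute value.
\end{proof}

\subsection{Small primes in Chebotarev classes}

Let $F/\Q$ be Galois and $C$ a conjugacy class in its Galois group. Let $\pi_C(x)$ count the unramified primes $p\le x$ with Frobenius class $C$.

\begin{theorem}[{Liu \cite[Main theorem]{Liu}}]\label{zf}
No Dedekind zeta function has a zero with $\operatorname{Re}s>7/8$.
\end{theorem}

The explicit formula of Lagarias and Odlyzko \cite{LO} then gives their conditional estimate with $7/8$ in place of $1/2$:
\begin{equation}\label{cheb1}
\pi_C(x)=\frac{|C|}{[F:\Q]}\Big(\Li(x)+O\big(x^{7/8}\log(\Delta_Fx^{[F:\Q]})\big)\Big).
\end{equation}
We use this only in the logarithmic case. In the polynomial case we use the following result.

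\begin{theorem}[{Thorner--Zaman \cite[Theorem 1.4]{TZ}}]
Let $\gamma\in C$ lie in an abelian subgroup whose fixed field $F'$ has bounded degree $k$. Let $\mathcal Q$ be the largest norm of the conductor of a character of this subgroup, and put $\Xi=\Delta_{F'}\mathcal Qk^k$. For $x\ge(2\Xi)^c$,
\begin{equation}\label{cheb2}
\pi_C(x)\asymp\frac{|C|}{[F:\Q]}\big(\Li(x)-\chi_1(\gamma)\Li(x^\beta)\big).
\end{equation}
Here $\chi_1$ is the real character of the subgroup whose $L$-function has a real zero $\beta>1-1/(8\log\Xi)$. If there is none, the second term is omitted.
\end{theorem}

Such a $\beta$ is a zero of the zeta function of an extension of $F'$ of degree at most two. So $1-\beta\geq(2\Xi)^{-c}$ by Stark's bound \cite{St}, and the bracket in \eqref{cheb2} is at least $(2\Xi)^{-c}\Li(x)$.

\begin{proposition}\label{P1}
Let $R\ge3$ be an integer and $k$ bounded. For a suitable $c$, put $x=(\log R)^c$ in the logarithmic case and $x=R^c$ in the polynomial case. The primes $p\le x$ not dividing $R$ can be divided into at most two non-empty sets with the following property. Let $F/\Q$ be any Galois field with $[F:\Q]\le k$ and $\Delta_F\le R^k$, and let $C$ be any conjugacy class. Then a proportion at least $1/c$ of one of the sets has Frobenius class $C$.
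\end{proposition}

\begin{proof}
The $O(\log R)$ primes dividing $R$ are negligible in what follows. In the logarithmic case \eqref{cheb1} shows that one set suffices.

In the polynomial case, consider the fields $F$ and their composita with the quadratic fields of discriminant at most $R^k$. There is an $\eta\geq1/c$ such that each of their zeta functions has at most one zero in $[1-\eta/\log R,1)$, counted with multiplicity. If one of them has such a zero, the field has a quadratic subfield $F_0$ such that the zeta function of a subfield vanishes there exactly when that subfield contains $F_0$ \cite[Lemma 3 and Theorem 3]{St}.

If no $\zeta_F$ has such a zero, \eqref{cheb2} gives $\pi_C(x)\asymp\Li(x)$ and one set suffices. Otherwise fix one such zero $\beta$, its quadratic field $F_0$, and the character $\varepsilon$ of $F_0$. Replace each $F$ by $FF_0$, and $C$ by a class above it. Apply \eqref{cheb2} to the subgroup generated by $\gamma\in C$. By the property just quoted, $\chi_1$ is the restriction of $\varepsilon$. Thus $\pi_C(x)\asymp\Li(x)-\varepsilon(C)\Li(x^\beta)$, and all classes with the same value of $\varepsilon$ contain comparable numbers of primes. Take the primes split in $F_0$ and the remaining primes as the two sets.
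\end{proof}

\begin{proposition}\label{P2}
Let $F/\Q$ be Galois of degree at most $y^c$, unramified outside $D$, with bounded ramification indices. Suppose that $C$ meets an abelian subgroup of bounded index. For $x\ge y^c$ there are at least $x^{1/2}$ primes $p\le x$ with $p\nmid D$ and Frobenius class $C$.
\end{proposition}

\begin{proof}
The hypothesis on ramification gives $\log\Delta_F\le c[F:\Q]\log D$ and $\Xi\le D^c$. Apply \eqref{cheb1} in the logarithmic case and \eqref{cheb2} in the polynomial case.
\end{proof}

\subsection{Proof of Theorem \ref{conn}}

For $p\nmid D$, let $R_p\le p^c$ be $p$ times the integer that Lemma \ref{lift} attaches to the roots of $P_p$, for a sufficiently large bound on the exponents. It does not depend on $\ell$.

Suppose that $\ell\in\mathscr L$ is not connected. Let $(F,r)$ be one of the pairs $(L,\Phi_\ell)$ and $(M_j,\fh_j)$ whose reduction $U$ is not connected. The representation $r$ is an algebraic representation of the Zariski closure of $\rho_\ell(\Gal_F)$. Its image $\mathbf R$ is connected and reductive, by the definition of $L$ or because $M$ is inner at $\ell$.

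Take $B$ and $\bZ$ from Lemma \ref{neat}. Let $\cH_1$ be the largest normal subgroup of $\Gal_\Q$ that lies in $\Gal_F$ and acts on $U$ through $\bS_U\bZ$. Choose $\gamma\in\Gal_F$ whose image is not in $\bS_U\bZ$. Apply Proposition \ref{generic}(ii) to the system $\{\rho_\ell\}$ and the coset $\gamma\cH_1$. We obtain a coset $\gamma'\cH_2$, where the fixed field $F_\ell$ of $\cH_2$ is Galois of bounded degree and unramified outside $D\ell$. In the polynomial case it is also unramified at $\ell$, by Lemma \ref{unram}. Let $C_\ell$ be the class of $\gamma'$ in $\Gal(F_\ell/\Q)$. We claim that
\begin{equation}\label{div}
\ell\mid R_p\quad\text{for every $p\nmid D$ with Frobenius class $C_\ell$.}
\end{equation}

We may assume $p\ne\ell$. Choose a Frobenius element $g\in\gamma'\cH_2$ at $p$, and let $u$ and $\bD$ be as in Proposition \ref{generic}(i). Since $u$ is semisimple, $r$ is surjective on the $u$-invariants of the Lie algebras. So $r$ maps the connected centralizer of $u$ in $\bH_\ell^\circ$ onto that of $r(u)$ in $\mathbf R$. A maximal torus of the former lies in $\bD$. Its image is a maximal torus of the latter, and hence, as $\mathbf R$ is connected, a maximal torus of $\mathbf R$ containing $r(u)$. Thus $r(\bD)$ is a torus, and the eigenvalues of $r(g)$ generate a torsion-free group.

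On the other hand, the image of $g$ on $U$ is not in $\bS_U\bZ$, so it is not $B$-neat. Hence there are a monomial $\mu$ in the eigenvalues of $r(g)$, with bounded exponents, and an integer $1\le k\le B$, such that $\mu\not\equiv1$ and $\mu^k\equiv1$. By torsion-freeness $\mu^k\neq1$. The eigenvalues of $r(g)$ are roots of $P_p$ or quotients of such roots, so \eqref{div} follows.

In the polynomial case $\Delta_{F_\ell}\le D^c$. In the logarithmic case, Proposition \ref{P1} with $R=D\ell$ and \eqref{div} give $\ell\le(\log D\ell)^c$. Hence $\ell\le D^c$, and again $\Delta_{F_\ell}\le D^c$.

Now apply Proposition \ref{P1} with $R=D$ to all the fields $F_\ell$ at once. Here $x\le y^c$. Let $\mathscr P$ be one of the sets it provides. Summing over the primes $\ell$ whose class $C_\ell$ occupies a proportion at least $1/c$ of $\mathscr P$, we get from \eqref{div} that
$$\frac{|\mathscr P|}{c}\sum_\ell\log\ell\le\sum_{p\in\mathscr P}\log R_p\le c\,|\mathscr P|\log x.$$
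There are at most two sets, so the theorem follows.\qed

\section{The formal character of $\bS_\ell$}

We keep $M$, $y$, $q$ and $\mathscr L$ as in \S2. Theorem A will be deduced from the following statement.

\begin{theorem}\label{key}
The product of the exceptional primes in $\mathscr L$ is at most $y^c$.
\end{theorem}

\subsection{Reduction to an inequality of ranks}

\begin{proposition}\label{soft}
If $\ell\gg1$ and $\rk\bS_\ell\ge\rk\bG_\ell^{\der}$, then $\bS_\ell$ and $\bG_\ell^{\der}$ have the same formal character.
\end{proposition}

\begin{proof}
A diagonalized maximal torus of $\bG_\ell^{\der}$ extends to a subtorus $\bT$ of $\Gm^N$ over $\Z$. It is cut out by characters with bounded exponents, because $\GL_N(\C)$ has finitely many conjugacy classes of connected semisimple subgroups. Let $\bar\bT$ be a maximal $\F_\ell$-torus of $\bS_\ell$, of dimension $s$, and diagonalize it over $\bar\F_\ell$.

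The group $\bar\Gamma_\ell^+$ is perfect and lies in $\bar\gamma_\ell$. So each of its elements is $\phi_\ell(g)$ for some $g$ with $\Phi_\ell(g)\in\bG_\ell^{\der}$. Comparing eigenvalues, we find
$$\bar\bT(\F_\ell)\cap\bar\Gamma_\ell^+\subset\bigcup_\sigma\sigma\bT(\bar\F_\ell),$$
where $\sigma$ runs over the permutations of the coordinates. By Theorem \ref{nori}, the left side has at least $2^{1-N}(\ell-1)^s$ elements.

Suppose that $\bar\bT$ lies in no $\sigma\bT$. Then the left side is covered by the kernels of boundedly many non-trivial characters of $\bar\bT$, each a bounded combination of the weights. Frobenius permutes the weights, so the conjugates of such a character are also bounded combinations of them. Since $\bar\bT$ has bounded formal character, the common kernel of these conjugates is an $\F_\ell$-subgroup of dimension less than $s$ with boundedly many components. It has at most $c\,\ell^{s-1}$ rational points. This is a contradiction for $\ell\gg1$. So $\bar\bT$ lies in some $\sigma\bT$, and equality holds by dimension.
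\end{proof}

\subsection{Hecke characters and a pair of Frobenius elements}

Let $B_0$ be as in Lemma \ref{recip}. Let $A$ be the set of $a\in\Z[\Gal(M/\Q)]$ with all $|a_\sigma|\le B_0$ and with $(1+\iota)a=0$ for every complex conjugation $\iota$. For $a\in A$ and $\xi\in M^*$, all conjugates of $\xi^a$ have absolute value $1$. Let $\omega$ be the number of roots of unity in $M$. Then $\xi^{\omega a}=1$ for every unit $\xi$.

Let $H$ be the Hilbert class field of $M$. The character $z\mapsto z^{-\omega a}$ of $(\cO_M\otimes\Z_\ell)^*$ is trivial on the global units. By class field theory it defines a character
$$\psi_{a,\ell}:\Gal(M^{\mathrm{ab}}/H)\to\bar\Q_\ell^*$$
that is unramified outside $\ell$. Let $g\in\Gal_H$ be a Frobenius element at $p\neq\ell$. Then $p$ splits completely in $H$, the prime of $M$ below the place of $g$ has a generator $\pi$, and
\begin{equation}\label{hecke}
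\psi_{a,\ell}(g)=\pi^{\omega a}.
\end{equation}
Hence
$$\varrho_\ell=\rho_\ell\oplus\bigoplus_{a\in A}\psi_{a,\ell}$$
is a Weil system on $\cH=\Gal_{HE}$. Taking commutators shows that the Zariski closure of $\varrho_\ell(\cH)$ contains $\bH_\ell^{\der}\times\{1\}$.

\begin{proposition}\label{pair}
There are Frobenius elements $g_1,g_2$ at distinct primes $p_1,p_2\le y^c$, both generic in $\cH$ for $\{\varrho_\ell\}$, with the following property. If $\fp_k$ is the prime of $M$ below the place of $g_k$, then $\fp_1\fp_2^{-1}$ has a generator $\xi$ of height at most $y^c$ that is multiplicatively congruent to $1$ modulo $q$.
\end{proposition}

\begin{proof}
Conjugation by $\Gal_\Q$ permutes the $\psi_{a,3}$, since $A$ is stable under right multiplication by $\Gal(M/\Q)$. So Proposition \ref{generic}(ii), with $\mathcal C=\cH$, gives a coset $\gamma'\cH_2$ for which the fixed field $F$ of $\cH_2$ is Galois over $\Q$. The extension $HE/E$ is abelian and unramified, of degree at most $\Delta_M^c$, and $F/HE$ has bounded degree. So $F$ has degree at most $y^c$ and bounded ramification indices. It is unramified outside $D$.

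Next we show that the centre of $\Gal(F/E)$ has bounded index. The commutator subgroup lies in $\cH/\cH_2$, so the conjugacy classes have bounded size. The characters $\psi_{a,3}$ are trivial on commutators in $\Gal_E$. Hence a commutator with an element of $\ker\rho_3$ lies in $\ker\varrho_3\subset\cH_2$, and the image of $\ker\rho_3$ is central. Closed subgroups of $\GL_n(\Z_3)$ have a bounded number of topological generators \cite[\S5.1]{DDMS}. The centre is therefore the intersection of boundedly many centralizers, each of bounded index.

The centre and $\gamma'$ generate an abelian subgroup, so Proposition \ref{P2} applies. For $x=y^c$ with $c$ large, at least $x^{1/2}$ primes $p\le x$ carry a generic Frobenius element. For each of them choose one such element, and let $\fp$ be the corresponding prime of $M$.

By Minkowski's theorem there is a non-zero $z\in\fp$ all of whose conjugates have absolute value at most $(p\sqrt{\Delta_M})^{1/[M:\Q]}$. Then $z\cO_M=\fp\mathfrak a$ with $\mathrm N\mathfrak a\le\sqrt{\Delta_M}$. There are at most $y^c$ possibilities for the ideal $\mathfrak a$ together with the class of $z$ in $\mathfrak a/q\mathfrak a$, and this exponent does not depend on $x$. If $x$ is a large enough power of $y$, two distinct primes $p_1,p_2$ give the same data. Take $\xi=z_1/z_2$.
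\end{proof}

\subsection{Proof of Theorem \ref{key}}

Fix $g_1$, $g_2$ and $\xi$ as in Proposition \ref{pair}. They do not depend on $\ell$. Let $R\le y^c$ be $p_1p_2$ times the integer that Lemma \ref{lift} attaches to the roots of $P_{p_1}P_{p_2}$ and the conjugates of $\xi$, for a sufficiently large bound on the exponents. By Theorem \ref{conn}, it suffices to show that a connected prime $\ell\in\mathscr L$ with $\ell\nmid R$ is unexceptional. Fix such an $\ell$.

\medskip\noindent\emph{Step 1: composition factors.}
Since $\bar V$ is connected, $\bar\gamma_\ell/(\bar\gamma_\ell\cap\bS_\ell)$ is abelian. We also have $\bar\Gamma_\ell^+\subset\bar\gamma_\ell\cap\bS_\ell\subset\bS_\ell(\F_\ell)$, and $\bS_\ell(\F_\ell)/\bar\Gamma_\ell^+$ is abelian. This gives Definition \ref{exc}(b).

\medskip
For $k=1,2$, let $u_k$ be the semisimple part of $\rho_\ell(g_k)$, and $\bT_k$ a maximal torus of $\bH_\ell^\circ$ containing it. By Proposition \ref{generic}(i), the closed subgroup generated by the semisimple part of $\varrho_\ell(g_1)$ contains $(\bT_1\cap\bH_\ell^{\der})\times\{1\}$. Write $\fp_1=\pi\cO_M$. For $\lambda$ in the root lattice of $\bT_1$ and $a\in A$, we deduce from \eqref{hecke} that
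\begin{equation}\label{indep}
\lambda(u_1)\,\pi^{-a}\text{ is a root of unity}\quad\Longrightarrow\quad\lambda=0.
\end{equation}

\medskip\noindent\emph{Step 2: if $\chi$ is the determinant of a $\Gal_{M_j}$-submodule of $\bar\fh_j$, then $\chi(g_1)=1$.}
Let $\tau$ run over representatives of $\Gal_M/\Gal_{M_j}$, including $\tau=1$. The prime $\fp_k$ splits completely in $M_j$, and
$$\chi(\fp_k\cO_{M_j})=\prod_\tau\chi(\tau^{-1}g_k\tau).$$
The eigenvalues of $\tau^{-1}g_k\tau$ on $\fh_j$ are those of $g_k$ on $\tau\fh_j$. Hence $\chi(\tau^{-1}g_k\tau)\equiv\lambda_{k,\tau}(u_k)$, where $\lambda_{k,\tau}$ is a sum of distinct roots of $\bT_k$ in $\tau\fh_j$. Put
$$\lambda_k=\sum_\tau\lambda_{k,\tau},\qquad\alpha_k=\lambda_k(u_k).$$
The number $\alpha_k$ is a product of boundedly many quotients of roots of $P_{p_k}$. So it is a unit away from $p_k$, and all its conjugates have absolute value $1$.

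Lemma \ref{recip} gives $(\alpha_1/\alpha_2)^b\equiv\xi^a$, with $b$ and the coefficients of $a$ at most $B_0$ in absolute value. Since $\ell\nmid R$, this is an equality. Comparing valuations above $p_1$ gives the identity of ideals
$$(\alpha_1)^b=\fp_1^a.$$
For every complex conjugation $\iota$ we have $\alpha_1\iota(\alpha_1)=1$, and so $\fp_1^{(1+\iota)a}=(1)$. As $p_1$ splits completely in $M$, this forces $(1+\iota)a=0$. Thus $a\in A$. Now $\alpha_1^b\pi^{-a}$ is a unit all of whose conjugates have absolute value $1$, so it is a root of unity. By \eqref{indep}, $\lambda_1=0$.

The ideals $\tau\fh_j$ are pairwise distinct, by the definition of $M_j$. Their root lattices are therefore independent, and every $\lambda_{1,\tau}$ vanishes. Taking $\tau=1$ gives $\chi(g_1)=1$.

\medskip\noindent\emph{Step 3: the rank.}
Let $\mathfrak g$ be the Lie algebra of $\bG_\ell^{\der}$ over $\bar\Q_\ell$. As a Lie algebra with an action of $\Gal_E$, it is a sum of some of the $\fh_j$. Let $U$ be its semisimplified reduction. It is isomorphic to a submodule of $\End\bar V$. By Lemma \ref{sub}, $\bS_U$ is a quotient of $\bS_\ell$.

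Each $\bar\fh_j$ is connected, so it is a direct sum of $\Gal_{M_j}$-submodules that are irreducible under the Nori group. Thus $U=\bigoplus U_\nu$, where each $U_\nu$ is stable under $g_1$ and irreducible under $\bS_U$. By Step 2, $\det(g_1|U_\nu)=1$ for every $\nu$.

A bounded power of $g_1$ induces an inner automorphism of $\bS_U$. So it acts on $U$ as $sz$, with $s\in\bS_U$ and $z$ centralizing $\bS_U$. The element $z$ preserves each $U_\nu$, and by Schur's lemma it acts there as a scalar of determinant $1$. So $z$ has bounded order, and a bounded power of $g_1$ acts through $\bS_U$.

The semisimple part of this power lies in a maximal torus of $\bS_U$, which has bounded formal character. Therefore the eigenvalues of $g_1$ on $U$ satisfy $\dim U-\rk\bS_U$ independent multiplicative relations with bounded exponents. Since $\ell\nmid R$, the eigenvalues of $g_1$ on $\mathfrak g$ satisfy the same relations. By \eqref{indep} with $a=0$, these eigenvalues generate a group of rank $\rk\mathfrak g$. Hence
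$$\rk\bG_\ell^{\der}=\rk\mathfrak g\le\rk\bS_U\le\rk\bS_\ell.$$
Proposition \ref{soft} now gives Definition \ref{exc}(a).\qed

\subsection{Proofs of Theorem A and Corollary B}

\begin{lemma}\label{inner}
The Galois closure of $L$ over $\Q$ is inner at every $\ell$. The field $\Q$ is inner at $\ell$ if $\bG_\ell^{\der}$ has no simple factor of type $A_n$ $(n\ge2)$, $D_n$ $(n\geq4)$ or $E_6$.
\end{lemma}

\begin{proof}
The space of $\rho_\ell$ is the direct sum of the translates $\tau V$ of the space $V$ of $\Phi_\ell$. Each $\fh_j$ acts faithfully on some $\tau V$, so it is isomorphic to a simple factor of the Lie algebra of $\bG_\ell^{\der}$. A simple Lie algebra of a type not listed has only inner automorphisms. This proves the second assertion.

Let $g$ fix the Galois closure of $L$. Then $g$ preserves $\tau V$ and acts there as some $h\in\bH_\ell^\circ$ does. It preserves the kernel of $\fh\to\End(\tau V)$, and hence the complementary ideal, which contains $\fh_j$. On this ideal $g$ and $h$ act in the same way.
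\end{proof}

\begin{proof}[Proof of Theorem A]
The primes that fail the condition $\ell\gg1$ have bounded product. Let $M$ be the Galois closure of $L$, so that $\Delta_M\le\Delta_L^c$. Theorem \ref{key} and Lemma \ref{inner} give (i) in the logarithmic case. If $e=1$, the inertia group at any $v$ acts unipotently for $v\nmid\ell$, so it maps into $\bG_\ell^\circ$. Then $L/K$ is unramified at all finite places, and $\Delta_L=\Delta_K^{[L:K]}$.

The same $M$ in the polynomial case gives (iii), since the primes dividing $Q$ have product at most $Q$. The choice $M=\Q$ in the logarithmic case gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $\ell\gg1$ be unexceptional. Since $[L:K]$ is bounded, Definition \ref{exc} and \cite[\S3.3]{Hu15} give
$$\rk_\ell\bar\Gamma_\ell=\rk_\ell\bar\gamma_\ell=\rk_\ell\bS_\ell(\F_\ell)=\rk\bS_\ell=\rk\bG_\ell^{\der}.$$
The group $\Gamma_\ell^{\mathrm{sc}}$ differs from $\bar\gamma_\ell$ only by prosolvable groups, so it has the same total $\ell$-rank. Hui and Larsen \cite[Theorem 7(ii)]{HL16} prove that a compact subgroup of a simply connected group of type A is hyperspecial maximal if its total $\ell$-rank equals the rank of the group and $\ell$ is large in terms of that rank. This gives (ii).

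For an elliptic curve without complex multiplication, $e$ is bounded absolutely and $\bG_\ell^{\der}=\SL_2$ for all $\ell$ \cite{Se72}. So $\mathscr E=\mathscr E'$. If $\ell\gg1$ is unexceptional, then $\bS_\ell=\SL_2$ and $\bar\Gamma_\ell^+=\SL_2(\F_\ell)$. In particular $X[\ell]$ is irreducible and equals $\phi_\ell$. Apply Theorem A(ii).
\end{proof}

\subsection{Proof of Theorem C}

We first show that $e$ is bounded in a family. For $\ell$ prime to the residue characteristic this is due to Umezaki \cite{Um}, and we follow his argument.

\begin{lemma}\label{ebound}
If $X$ is projective, then $e$ is bounded in terms of the dimension and the degree of $X$.
\end{lemma}

\begin{proof}
We may assume that $X$ is equidimensional, and we treat all cohomological degrees at once. The Betti numbers are bounded in terms of the dimension and the degree. Fix $v$. The inertia group acts through a finite quotient on the Weil--Deligne representation of $H^j_{\text{\'et}}(X_{\bar K},\Q_\ell)$, which is given by Fontaine's construction if $v\mid\ell$. Semistability means that this action is trivial.

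We use induction on the dimension, applied to a smooth hyperplane section. By the weak Lefschetz theorem and Poincar\'e duality, after an extension of bounded degree the action is trivial for all $\ell$ and all $j\ne\dim X$. By Ochiai \cite[Theorems B and D]{Oc}, the alternating sum over $j$ of the traces of an inertia element is an integer independent of $\ell$, including the case $v\mid\ell$. So in the middle degree the character of inertia is integer valued and independent of $\ell$.

A finite group with a faithful integer valued character $\chi$ of degree $b$ has order dividing $(2b)!$. Indeed, the virtual character $\prod_{k=-b}^{b-1}(\chi-k)$ is supported at the identity, where its value is $(2b)!$. So one more extension of bounded degree makes the action trivial for all $\ell$.
\end{proof}

From now on, constants may depend on the family. Shrink $Y$ so that it is the complement of a hypersurface; this removes a proportion $O(T^{-d})$ of $Y_T$. Let $\Pi=\pi_1(Y)$. Each $t\in Y(K)$ gives a section $\Gal_K\to\Pi$, up to conjugacy.

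Outside a thin set $\Omega\subset Y(K)$, the $3$-adic image of this section is the whole $3$-adic image of $\Pi$ \cite[\S10.6]{SeMW}. The set $\Omega$ has proportion $O(T^{-d/2}\log T)$ in $Y_T$ \cite[\S13.1]{SeMW}. Since the geometric monodromy is connected, the component group of the $3$-adic monodromy of $\Pi$ is a quotient of $\Gal_K$. So all fibres with $t\notin\Omega$ have the same field $L$. They also have the same formal character of $\bG_\ell^{\der}$, because this can be read off at $\ell=3$. For $t\in Y_T$ we have $D\le T^c$. Theorem A(i) and Lemma \ref{ebound} therefore show that
\begin{equation}\label{fam}
\text{for $t\in Y_T\setminus\Omega$, every exceptional prime of $\mathcal X_t$ is at most $(\log T)^c$.}
\end{equation}

Let $\Pi_\ell$ be the image of $\Pi$ in $\GL_N(\F_\ell)\times\Gal(L/K)$, where the first factor comes from a stable lattice modulo $\ell$. Call $t$ \emph{full at $\ell$} if its section maps onto $\Pi_\ell$.

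\begin{lemma}\label{sieve}
For $T\geq\ell^c$, the proportion of $t\in Y_T$ that are not full at $\ell$ is $O(\ell^c\,T^{-d/2}\log T)$.
\end{lemma}

\begin{proof}
We use the large sieve as in \cite{Zy2}. Let $\Pi_\ell^g$ be the image of the geometric fundamental group, and $K_\ell/K$ the extension with group $\Pi_\ell/\Pi_\ell^g$. The image $I$ of a section satisfies $I\Pi_\ell^g=\Pi_\ell$. Suppose that $I$ meets every conjugacy class $C$ of $\Pi_\ell$ contained in $\Pi_\ell^g$. Then the $\Pi_\ell^g$-conjugates of $I\cap\Pi_\ell^g$ cover $\Pi_\ell^g$, so $I=\Pi_\ell$. There are at most $\ell^c$ classes, so it suffices to count the $t$ for which $I$ misses a given $C$.

Choose $D_0$, independent of $\ell$, such that over $\cO_K[1/D_0]$ the field $L$ is unramified, $f$ is smooth and projective, and $Y$ has a section and is the complement of a relative normal crossings divisor in a smooth proper scheme. Then $K_\ell$ has degree at most $\ell^c$ and is unramified over $K$ outside $D_0\ell$.

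The sheaves attached to representations of $\Pi_\ell$ are tame along the boundary. Their compactly supported cohomology is therefore lisse over the base and commutes with base change \cite[\S4.7]{Ka}. So at every $v\nmid D_0\ell$ the geometric monodromy group is $\Pi_\ell^g$, and the Betti numbers are those over $\C$, which are at most $c$ times the rank. If $v$ splits completely in $K_\ell$, the trace formula and \cite{De} show that the number of points of $Y(\F_v)$ with Frobenius class $C$ is
$$\frac{|C|}{|\Pi_\ell^g|}\,(\mathrm Nv)^m+O\big(\ell^c\,(\mathrm Nv)^{m-1/2}\big).$$
If moreover $\mathrm Nv\geq\ell^c$, the points $t$ that we are counting avoid a proportion $\delta_v\geq\ell^{-c}$ of the residue classes modulo $v$.

By the large sieve \cite[\S12.1]{SeMW}, their proportion in $Y_T$ is $O(1/\sum\delta_v)$, where the sum is over such $v$ with $\mathrm Nv\le T^{d/2}$. By \eqref{cheb1}, applied to the Galois closure of $K_\ell$, there are at least $\ell^{-c}T^{d/2}/\log T$ such $v$ when $T\ge\ell^c$.
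\end{proof}

For all $t\notin\Omega$ that are full at $\ell$, the pair of groups $\bar\gamma_\ell\subset\bar\Gamma_\ell$ is the same up to conjugacy. So $\ell$ is exceptional either for all these fibres or for none. Let $\mathscr E_0$ be the set of primes of the first kind.

By Lemma \ref{sieve} with $T=\ell^c$, there is a point of $Y_T\setminus\Omega$ that is full at $\ell$. If $\ell\in\mathscr E_0$, then \eqref{fam} gives $\ell\le(c\log\ell)^c$. Hence $\mathscr E_0$ is finite.

Finally let $T$ be large, and sum the estimate of Lemma \ref{sieve} over $\ell\le(\log T)^c$. Outside a proportion $O(T^{-d/2}(\log T)^c)$, a point $t\in Y_T$ lies outside $\Omega$ and is full at all these primes. By \eqref{fam}, the set of exceptional primes of $\mathcal X_t$ is then exactly $\mathscr E_0$.\qed

\end{document}
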